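\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Quantum information distribution with minimal entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entanglement a sender must share with $M$ remote
receivers in order to give them optimal clones of an unknown $d$-level state
of which she holds $N$ copies. For all $N\le M$ and $d$ we find a least
entangled channel state, which is used with one measurement, one public
message and single-particle rotations. For $N=1$ it lowers the $\log_2 d$
e-bits of the scheme of Murao, Plenio and Vedral to about $(d-1)(\log_2M)/M$
e-bits for large $M$. We also find exactly what can be achieved with any given
pure entangled resource in two settings: asymmetric $1\to M$ telecloning in
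every dimension, and symmetric $N\to M$ telecloning of qubits. The first gives
an entanglement-constrained form of singlet monogamy. The second rests on a
sharp inequality between the exchange correlation of two arbitrary spins and
their Schmidt coefficients. All our bounds remain valid if the receivers act
jointly and classical communication is unrestricted.
\end{abstract}

\maketitle

\section{Introduction}

Teleportation \cite{Bennett} uses a maximally entangled pair to carry the
unknown state of a $d$-level particle from a sender (Alice) to one receiver.
With several receivers the copies must be imperfect, and the best one can hope
for is that each receiver obtains an optimal clone \cite{Werner,Keyl}.
Telecloning \cite{Murao1} accomplishes this with a single measurement. Murao,
Plenio and Vedral \cite{Murao2} developed it into a general distribution
scheme, in which Alice's port particle is maximally entangled with a
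multiparticle basis that admits local recovery unitary operations (LRUOs).
They obtained optimal $1\to M$ telecloning of $d$-level particles, and
asymmetric $1\to2$ telecloning of qubits, with $\log_2d$ e-bits between the
sender and the receivers as a whole.

This amount is necessary if the ancillas of the cloner are delivered
coherently with the clones, because the input can then be reconstructed.
Usually only the clones are wanted, and Ref.~\cite{Murao1} already asked
whether they can be produced with less entanglement. There are indications
that they can. Bru{\ss} et al.\ \cite{Bruss} obtained two optimal qubit clones
from a three-qubit state carrying $0.918$ e-bits. In the telecloning of
optical coherent states, the required squeezing decreases with $M$
\cite{vanLoock}.

Other work has extended telecloning to $N$ input qubits \cite{Dur}, asymmetric
$d$-level clones \cite{Ghiu}, particular partially entangled channels
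\cite{Araneda} and port selection \cite{Okada}. Hawkins et al.\ \cite{Hawkins}
recently gave a probabilistic $N\to M$ protocol and examined which types of
entanglement telecloning requires. Closest to our problem, Kay, Kaszlikowski
and Ramanathan \cite{Kay} found ancilla-free states for optimal asymmetric
$1\to M$ telecloning, together with the ``singlet monogamy'' relation between
the fidelities. Their states still carry $\log_2d$ e-bits for odd $M$, and
they left open the optimization at a prescribed amount of entanglement. That
optimization is solved for one receiver \cite{Horodecki,Banaszek}. For
symmetric clones of one qubit it is essentially the entanglement of formation
problem solved by Manne and Caves \cite{Manne}, whose formula has recently
been shown to give the entanglement cost as well \cite{qubitqudit}.

In this paper we obtain three exact results. The first is a necessary and
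sufficient condition on the entanglement for optimal $N\to M$ telecloning in
any dimension. The minimal amount tends to zero as $M$ grows. The second is
the complete set of fidelities of asymmetric $1\to M$ telecloning for every
$d$ and every pure resource, which answers the question of Ref.~\cite{Kay}.
The third is the optimal fidelity of $N\to M$ telecloning of qubits for every
pure resource. As in Ref.~\cite{Murao2}, we count the entanglement between the
sender and the receivers as a whole, and our protocols use no global operation
among the receivers. Our converse bounds allow such operations.

The third result requires a new inequality for two spins. Its analogue for two
oscillators was recently proved by Adesso \cite{Adesso}, extending the work of
Giedke et al.\ \cite{Giedke}. Two scalar steps of our argument have
counterparts in Ref.~\cite{Adesso}, as we point out where they occur. The
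oscillator proof relies on the relation $[a,a^\dagger]=1$, which has no
finite-dimensional version. We replace it by an argument based on the rank of
a projector.

Section \ref{sec:scheme} describes distribution through an arbitrary channel
state and reduces general protocols to a problem about states. Optimal
broadcasting is treated in section \ref{sec:optimal}, asymmetric telecloning
in section \ref{sec:asym}, and telecloning from several qubits in section
\ref{sec:qubits}. Section \ref{sec:summary} summarizes the results. The spin
inequality is derived in the appendix.

\section{Distribution through a partially entangled channel}
\label{sec:scheme}

Let $S_n$ be the symmetric subspace of $n$ particles with $d\ge2$ levels. We
write $s_n$ for its projector and $d[n]=\binom{n+d-1}{n}$ for its dimension.
We use its occupation number basis $\{\ket s\}$ and the bosonic creation
operators $a_0^\dagger,\dots,a_{d-1}^\dagger$. Transposes refer to this basis,
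and $x_+=\max(x,0)$.

Alice holds $\ket\psi^{\otimes N}$ in a system $X\cong S_N$. The $k$th of the
$M\ge N$ receivers must end up with a $d$-level particle $C_k$. We denote by
$f_k$ the fidelity of $C_k$ with $\ket\psi$, averaged over uniformly
distributed $\ket\psi$, and put $f=M^{-1}\sum_kf_k$.

The Schmidt vector $\nu(\xi)$ of a pure state $\ket\xi$ is the list of
eigenvalues of Alice's reduced state in decreasing order. For probability
vectors, arranged in decreasing order and padded with zeros, $\nu\succ\lambda$
means that $\sum_{j\ge l}\nu_j\le\sum_{j\ge l}\lambda_j$ for all $l$. By
Nielsen's theorem \cite{Nielsen}, this holds exactly when a state with Schmidt
vector $\lambda$ can be converted into one with Schmidt vector $\nu$ by local
operations and classical communication (LOCC).

In a \emph{$\lambda$-protocol}, Alice and the receivers, the latter regarded
as a single party, start from a pure state with Schmidt vector $\lambda$ and
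perform arbitrary LOCC. Every scheme whose channel state has
$\nu(\xi)\succ\lambda$ is thus a $\lambda$-protocol.

\subsection{The protocol}

Alice's port $P$ is a copy of $S_N$. The channel may be any pure state of the
port and the $M$ output particles,
\begin{equation}
\ket\xi=\sum_s\ket s_P\otimes K\ket s,\qquad
K:S_N\to(\mathbb C^d)^{\otimes M},\qquad \tr K^\dagger K=1 .
\label{eq:channel}
\end{equation}
Its Schmidt vector is the spectrum of $K^\dagger K$. We do not require LRUOs
for its Schmidt basis. Instead we use covariant teleportation
\cite{Dur,Braunstein}, which incorporates the twirling of
Ref.~\cite{Horodecki}.

Choose a finite set of unitaries $U\in U(d)$ with probabilities $q_U$ that
reproduces the Haar average of $U^{\otimes t}\otimes U^{*\otimes t}$ for
$t\le N+1$. Such a design of order $N+1$ exists by Carath\'eodory's theorem.
Let $\ket\Phi=d[N]^{-1/2}\sum_s\ket s\ket s$ and
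$\ket{\Phi_U}=(U^{\otimes N}\otimes1)\ket\Phi_{XP}$. The protocol has three
steps.
\begin{enumerate}
\item Alice measures $XP$ with the operators
$d[N]^2q_U\ket{\Phi_U}\bra{\Phi_U}$. They sum to the identity by Schur's
lemma, since $S_N$ is irreducible.
\item She announces the outcome $U$.
\item Each receiver applies $U$ to his particle.
\end{enumerate}
The length of the message depends only on $N$ and $d$. For $N=1$ it is
$2\log_2d$ bits, as in Ref.~\cite{Murao2}, if the parties share a random
element $U_0$ of the design. Alice then performs a Bell-type measurement with
outcomes $U=U_0U_{nm}$, where $U_{nm}$ are the $d^2$ shift-and-phase
operators. These products again form a design.

The outcome $U$ leaves the receivers with the unnormalized vector
\begin{equation}
\sqrt{d[N]q_U}\;U^{\otimes M}K\,(U^\dagger\ket\psi)^{\otimes N}.
\label{eq:branch}
\end{equation}
Summing over $U$ and using the design property, we find that the $k$th clone
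has fidelity $\bra\xi\Omega_k\ket\xi$ for \emph{every} input, where
\begin{equation}
\Omega_k=d[N]\int d\psi\,
\big(\ket\psi\bra\psi^{\otimes N}\big)^T_P\otimes\ket\psi\bra\psi_{C_k}
=\frac{1}{N+d}\Big(1+\sum_{i,j}a_i^\dagger a_j\otimes\ket i\bra j_{C_k}\Big).
\label{eq:Omega}
\end{equation}
The second form follows from
$\int d\psi\ket\psi\bra\psi^{\otimes(N+1)}=s_{N+1}/d[N+1]$ and from
$(N+1)s_{N+1}=1+\sum_{ij}a_i^\dagger a_j\otimes\ket j\bra i$ on
$S_N\otimes\mathbb C^d$.

\subsection{Constraints on arbitrary protocols}

Consider any $\lambda$-protocol, and let Alice feed into it one half of
$\ket\Phi$, keeping the other half as $P$. The final state $J$ of
$PC_1\cdots C_M$ satisfies $f_k=\tr J\Omega_k$. If every discarded system is
measured in an orthonormal basis and all results are announced, $J$ is
resolved into pure states $\ket{\xi_x}$ with probabilities $p_x$. The sums
$\sum_{j\ge l}\nu_j$ cannot increase on average under LOCC \cite{Jonathan}.
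Hence
\begin{equation}
f_k=\sum_xp_x\bra{\xi_x}\Omega_k\ket{\xi_x},\qquad
\sum_xp_x\,\nu(\xi_x)\succ\lambda .
\label{eq:ensemble}
\end{equation}

We also need an elementary overlap formula. Let $O$ be a $d$-level particle
and $\ket{\Gamma_k}=\sum_j\ket j_O\ket j_{C_k}$. Given vectors $\ket{v_k}$ of
the $M-1$ outputs other than $C_k$, put
$\ket{\eta_k}=\ket{\Gamma_k}\ket{v_k}$. For any operator $Z$ on $O$,
\begin{equation}
\bra{\eta_k}Z\ket{\eta_k}=\|v_k\|^2\tr Z,\qquad
\bra{\eta_l}Z\ket{\eta_k}
=\bra{v_l}\Big(\sum_{i,j}Z_{ij}\ket j_{C_k}\bra i_{C_l}\Big)\ket{v_k}
\quad(l\ne k).
\label{eq:overlap}
\end{equation}
The operator in parentheses is $Z^T$ followed by a relabeling of the particle.
The second overlap is therefore at most $\|Z\|\,\|v_l\|\,\|v_k\|$ in modulus.

\section{Optimal broadcasting with the least entanglement}
\label{sec:optimal}

The optimal cloning fidelity is \cite{Keyl}
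\begin{equation}
f^*=\frac{M+N(M+d-1)}{M(N+d)} .
\end{equation}
Write $\ket{n_0,\mathbf m}$ for the symmetric state with $n_0$ particles in
level $0$ and occupation numbers $\mathbf m=(m_1,\dots,m_{d-1})$ in the other
levels, and let $|\mathbf m|=\sum_jm_j$. Our channel state is
\begin{equation}
\ket{\xi^*}=\sum_{n=0}^N\sqrt{\lambda^*_{(n)}}\sum_{|\mathbf m|=n}
\ket{N-n,\mathbf m}_P\ket{M-n,\mathbf m}_C,\qquad
\lambda^*_{(n)}=\binom{M-n}{N-n}\Big/\binom{M+d-1}{N}.
\label{eq:xistar}
\end{equation}
Its Schmidt vector $\lambda^*$ contains $\lambda^*_{(n)}$ with multiplicity
$\binom{n+d-2}{n}$. Our first result is the following.

\emph{A $\lambda$-protocol with $f=f^*$ exists if and only if
$\lambda^*\succ\lambda$. The protocol of section \ref{sec:scheme} with the
channel state $\ket{\xi^*}$ gives every receiver the fidelity $f^*$.}

To prove it we express the loss of fidelity as a sum of squares. Introduce an
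auxiliary $d$-level particle $O$, the isometries
$V_n=(n+d-1)^{-1/2}\sum_j\ket j_O\otimes a_j^\dagger$ from $S_{n-1}$ to
$\mathbb C^d\otimes S_n$, and the operators
\begin{equation}
A=\frac{1}{M+d-1}\sum_{k=1}^M\ket{\Gamma_k}\bra{\Gamma_k},\qquad
B=V_NV_N^\dagger .
\end{equation}
The operator $B$ is a projector of rank $d[N-1]$, and
\begin{equation}
\tr_OA=\frac{M}{M+d-1}\,1,\qquad \tr_OB=\frac{N}{N+d-1}\,1 .
\label{eq:ptrace}
\end{equation}
Equation (\ref{eq:overlap}) with $Z=1$ gives
\begin{equation}
\Big\|\sum_k\eta_k\Big\|^2\le(d-1)\sum_k\|v_k\|^2+\Big(\sum_k\|v_k\|\Big)^2
\le(M+d-1)\sum_k\|v_k\|^2 .
\label{eq:gram}
\end{equation}
The product of the map $(v_1,\dots,v_M)\mapsto\sum_k\eta_k$ with its adjoint
is $(M+d-1)A$, so $0\le A\le1$.

Now let $K$ act trivially on $O$. From
$\bra\xi Y\otimes Z\ket\xi=\tr(K^\dagger ZKY^T)$ we get
\[
\sum_{k,i,j}\bra\xi\big(a_i^\dagger a_j\otimes\ket i\bra j_{C_k}\big)\ket\xi
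=(M+d-1)(N+d-1)\tr(K^\dagger AKB).
\]
By Eqs.~(\ref{eq:Omega}) and (\ref{eq:ptrace}), the mean fidelity of the
channel (\ref{eq:channel}) is therefore
\begin{equation}
f(\xi)=f^*-\frac{(M+d-1)(N+d-1)}{M(N+d)}\,\Delta(K),\qquad
\Delta(K)=\tr\big[K^\dagger(1-A)KB\big]\ge0 .
\label{eq:deficit}
\end{equation}

We next find all solutions of $\Delta(K)=0$. The vectors fixed by $A$ are the
sums $\sum_k\eta_k$ that saturate Eq.~(\ref{eq:gram}). Saturation means that
$\eta_l=F_{kl}\eta_k$ for all $k\ne l$, where $F_{kl}$ exchanges $C_k$ and
$C_l$. For distinct $j,k,l$ this implies
$\eta_j=F_{jl}F_{kl}F_{jk}\eta_j=F_{kl}\eta_j$. All the $v_k$ are thus one and
the same vector of $S_{M-1}$, and the space fixed by $A$ is the range of
$V_M$. Hence $\Delta(K)=0$ exactly when there is a map $K':S_{N-1}\to S_{M-1}$
with $Ka_j^\dagger=a_j^\dagger K'$ for all $j$.

Identify $S_n$ with the homogeneous polynomials of degree $n$, so that
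$a_j^\dagger$ is multiplication by $z_j$. For a monomial $h$ of degree $N-1$,
the ratio $K(z_jh)/(z_jh)=K'(h)/h$ does not depend on $j$. Any two monomials
of degree $N$ are connected by changing one factor at a time, so $K$ is
multiplication by a fixed rational function. Its products with $z_0^N$ and
$z_1^N$ are both polynomials, so it is itself a polynomial, of degree $M-N$.
Conversely, every such multiplication is a solution. The states with
$f(\xi)=f^*$ are therefore precisely those with
\begin{equation}
K\propto K_\chi,\qquad K_\chi\ket s=s_M\big(\ket\chi\otimes\ket s\big),\qquad
\ket\chi\in S_{M-N}.
\label{eq:Kchi}
\end{equation}

The Schmidt vector of such a state is the normalized spectrum of
$K_\chi K_\chi^\dagger=s_M(\ket\chi\bra\chi\otimes1^{\otimes N})s_M$. Lieb and
Solovej \cite{Lieb} proved that, for every unit vector $\ket\chi\in S_{M-N}$,
this spectrum is majorized by the one for $\ket\chi=\ket0^{\otimes(M-N)}$. For
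that choice $K\propto(a_0^\dagger)^{M-N}$, which maps $\ket{N-n,\mathbf m}$ to
$\sqrt{(M-n)!/(N-n)!}\,\ket{M-n,\mathbf m}$. This gives the state
(\ref{eq:xistar}), normalized by the identity
$\sum_n\binom{M-n}{N-n}\binom{n+d-2}{n}=\binom{M+d-1}{N}$.

The state $\ket{\xi^*}$ thus attains $f^*$, and by symmetry it does so for
each receiver. Conversely, if a $\lambda$-protocol attains $f^*$, then every
$\ket{\xi_x}$ in Eq.~(\ref{eq:ensemble}) has the form (\ref{eq:Kchi}). It
follows that $\lambda^*\succ\sum_xp_x\nu(\xi_x)\succ\lambda$, which completes
the proof.

The least entanglement for optimal telecloning is therefore the Shannon
entropy $E^*=H(\lambda^*)$. Since
$\lambda^*_{(n)}/\lambda^*_{(0)}=\binom Nn/\binom Mn$, for fixed $N$ and $d$ we
have
\begin{equation}
E^*=N(d-1)\frac{\log_2M}{M}+O\!\left(\frac1M\right).
\end{equation}
For one input particle, let $\ket{j_k}$ denote the state with $C_k$ in level
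$j$ and all other outputs in level $0$. Then
\begin{align}
\ket{\xi^*}&=\frac{1}{\sqrt{M+d-1}}\Big(\sqrt M\,\ket0_P\ket{0\cdots0}
+\frac1{\sqrt M}\sum_{j=1}^{d-1}\sum_{k=1}^M\ket j_P\ket{j_k}\Big),
\label{eq:W}\\
E^*&=\log_2(M+d-1)-\frac{M\log_2M}{M+d-1}.
\end{align}
This is less than $\log_2d$ for every $M\ge2$. For qubits it is $0.811$ e-bits
with three receivers and $0.544$ e-bits with seven. For $M=2$ the state is the
one found in Refs.~\cite{Bruss,Kay}, which is now seen to be minimal. For
$M\ge2$ the output basis in Eq.~(\ref{eq:W}) contains both a product state and
entangled states. No local unitary permutes it cyclically, so this channel
lies outside the LRUO scheme of Ref.~\cite{Murao2}.

The joint state of the clones can also be made the same as in that scheme. For
$\ket{\xi^*}$, the vector (\ref{eq:branch}) is a fixed multiple of
$\sqrt{q_U}\,s_M[(U\ket0)^{\otimes(M-N)}\otimes\ket\psi^{\otimes N}]$. With a
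design of order $\max(N+1,M-N)$, the protocol implements exactly Werner's
cloning map $\rho\mapsto(d[N]/d[M])\,s_M(1^{\otimes(M-N)}\otimes\rho)s_M$
\cite{Werner}.

Mixed resources and block coding give no further saving. If a mixed resource
attains $f^*$, so does every pure state in any of its decompositions. Its
entanglement of formation is therefore at least $E^*$.

For block coding we follow the method of Ref.~\cite{Vidal}. The map
$\chi\mapsto K_\chi$ is a multiple of an isometry, and
\[
K_\chi^\dagger K_\chi=d[M]\int d\phi\,
\big|\langle\phi^{\otimes(M-N)}|\chi\rangle\big|^2\,
\ket\phi\bra\phi^{\otimes N}.
\]
Tracing out the clones is thus an entanglement-breaking channel on the
subspace (\ref{eq:Kchi}). The minimal output entropy of such channels is
additive \cite{Shor}, so every pure state in the $n$th tensor power of the
subspace carries at least $nE^*$ e-bits. The state $J$ of Werner's map is
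supported on this subspace. Its entanglement cost, which is the regularized
entanglement of formation \cite{Hayden}, is therefore at least $E^*$. Hence
$E^*$ e-bits per use are needed even to simulate many uses of the map with
vanishing diamond-norm error.

\section{Asymmetric telecloning with limited entanglement}
\label{sec:asym}

We now take $N=1$ and allow different fidelities and an arbitrary resource.
With $P$ in the role of $O$, Eq.~(\ref{eq:Omega}) reads
$\Omega_k=(1+\ket{\Gamma_k}\bra{\Gamma_k})/(d+1)$. We write
\begin{equation}
f_k=\frac{1+g_k}{d+1},\qquad \sigma(\nu)=\sum_{j=1}^{d-1}\sqrt{\nu_j},
\end{equation}
so that $g_k/d\ge0$ is the singlet fraction of the port and the $k$th clone.
Our second result is the following.

\emph{A $\lambda$-protocol can reach or exceed the fidelities $f_1,\dots,f_M$
simultaneously if and only if there is a decreasing probability vector
$\nu=(\nu_0,\dots,\nu_{d-1})\succ\lambda$ such that}
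\begin{equation}
\sum_{k=1}^M\big(\sqrt{g_k}-\sqrt{\nu_0}\big)_+^2\le\sigma(\nu)^2 .
\label{eq:region}
\end{equation}

For sufficiency we use the protocol of section \ref{sec:scheme} with
\begin{equation}
\ket\xi=\sqrt{\nu_0}\,\ket0_P\ket{0\cdots0}
+\sum_{j=1}^{d-1}\sqrt{\nu_j}\,\ket j_P\sum_{k=1}^Mb_k\ket{j_k},\qquad
b_k\ge0,\quad\sum_kb_k^2=1 .
\label{eq:Wasym}
\end{equation}
This state has Schmidt vector $\nu$, and
$\langle\Gamma_k|\xi\rangle=[\sqrt{\nu_0}+b_k\sigma(\nu)]\ket{0\cdots0}$. If
Eq.~(\ref{eq:region}) holds, all the required fidelities are reached by taking
$b_k\propto(\sqrt{g_k}-\sqrt{\nu_0})_+$. If these numbers all vanish, any $b$
will do.

For necessity, first consider a pure state $\ket\xi$ with Schmidt vector $\mu$
and Schmidt basis $\{\ket{e_j}\}$ on $P$. Write
$\langle\Gamma_k|\xi\rangle=\sqrt{g_k}\ket{v_k}$ with unit vectors
$\ket{v_k}$. For a nonzero vector $z$ with entries $z_k\ge0$, put
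\[
\ket\eta=\sum_kz_k\ket{\Gamma_k}\ket{v_k},\qquad
y_j=\Big|\,\|\langle e_j|\eta\rangle\|^2-\|z\|_2^2\,\Big| .
\]
We apply Eq.~(\ref{eq:overlap}) to $Z=\sum_j\pm\ket{e_j}\bra{e_j}$, taking the
signs of the differences that define the $y_j$. The terms with $l=k$
contribute $\|z\|_2^2\tr Z$ to $\bra\eta Z\ket\eta$, and the other terms give
\begin{equation}
\sum_jy_j\le\sum_{k\ne l}z_kz_l=\|z\|_1^2-\|z\|_2^2 .
\label{eq:ysum}
\end{equation}
Split $\mu_j=\mu_j'+\mu_j''$ with $\mu_j'=\mu_j\|z\|_2^2/(\|z\|_2^2+y_j)$.
Then
\begin{equation}
\sum_kz_k\sqrt{g_k}=\langle\eta|\xi\rangle
\le\sum_j\sqrt{\mu_j(\|z\|_2^2+y_j)}
=\sum_j\Big(\|z\|_2\sqrt{\mu_j'}+\sqrt{y_j\mu_j''}\Big).
\end{equation}
Set $\nu_j=\mu_j'$ for $j\ge1$ and $\nu_0=\mu_0'+\sum_j\mu_j''$. The
Cauchy--Schwarz inequality and Eq.~(\ref{eq:ysum}) bound
$\|z\|_2\sqrt{\mu_0'}+\sum_j\sqrt{y_j\mu_j''}$ by $\|z\|_1\sqrt{\nu_0}$. Thus
\begin{equation}
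\|z\|_2\,\sigma(\nu)-\sum_kz_k\big(\sqrt{g_k}-\sqrt{\nu_0}\big)\ge0 .
\label{eq:minimax}
\end{equation}

So far $\nu$ depends on $z$. It lies in the compact convex set of probability
vectors with $\nu_j\le\mu_j$ for all $j\ge1$. The left side of
Eq.~(\ref{eq:minimax}) is continuous, concave in $\nu$, and convex and
homogeneous in $z$. The minimax theorem, applied with $z$ in the simplex,
gives a single $\nu$ in this set that works for all $z\ge0$. The choice
$z_k=(\sqrt{g_k}-\sqrt{\nu_0})_+$ then yields $\|z\|_2\le\sigma(\nu)$, which
is Eq.~(\ref{eq:region}).

For a general $\lambda$-protocol, let $\nu^x$ and $z^x$ be the vectors just
obtained for the states $\ket{\xi_x}$ of Eq.~(\ref{eq:ensemble}), and put
$\nu=\sum_xp_x\nu^x$. Minkowski's inequality gives both
\[
\sqrt{g_k}\le\sqrt{\nu_0}+\Big[\sum_xp_x(z_k^x)^2\Big]^{1/2}
\qquad\text{and}\qquad
\sum_xp_x\|z^x\|_2^2\le\sum_xp_x\sigma(\nu^x)^2\le\sigma(\nu)^2 .
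\]
Hence Eq.~(\ref{eq:region}) holds for $\nu$. With
$\bar\mu=\sum_xp_x\nu(\xi_x)$ we have $\nu_j\le\bar\mu_j$ for $j\ge1$. So
$\nu_0$ is the largest entry of $\nu$, and after sorting the others,
$\nu\succ\bar\mu\succ\lambda$. This proves the result.

If $\lambda$ has at most $d$ nonzero entries, it is enough to consider the
one-parameter family
\begin{equation}
\nu_j=\min(\lambda_j,\theta)\quad(j\ge1),\qquad
\nu_0=1-\sum_{j\ge1}\nu_j,\qquad\theta\ge0 .
\end{equation}
These vectors majorize $\lambda$, and $\nu_0$ takes every value in
$[\lambda_0,1]$. Let $\nu'\succ\lambda$ be any decreasing vector with
$\nu_0'=\nu_0$. Then $\sum_{j=1}^l\nu'_j\ge\sum_{j=1}^l\nu_j$ for every $l$.
From the last index with $\lambda_j>\theta$ onwards this is the majorization
condition. For smaller $l$ it follows because $\nu'_j$ is decreasing while
$\nu_j=\theta$ is constant. Concavity of the square root now gives
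$\sigma(\nu')\le\sigma(\nu)$.

For equal fidelities we must maximize $\sqrt{\nu_0}+\sigma(\nu)/\sqrt M$. This
function of $\theta$ is nondecreasing while $\nu_0>M\theta$ and nonincreasing
afterwards. The best symmetric fidelity is therefore
\begin{equation}
f=\frac{1}{d+1}\bigg[1+\frac1M\Big(M\sqrt\theta
+\sum_{j=1}^{d-1}\sqrt{\min(\lambda_j,\theta)}\Big)^2\bigg],\qquad
M\theta+\sum_{j=1}^{d-1}\min(\lambda_j,\theta)=1 .
\end{equation}
For $M=1$ this is the known teleportation fidelity \cite{Horodecki,Banaszek}.

We can also read off the cost of each optimal asymmetric cloner of
Ref.~\cite{Kay}. These cloners are labeled by $z\ge0$ and have
\[
\sqrt{g_k}=\frac{\|z\|_1+(d-1)z_k}{\sqrt{\mathcal N}},\qquad
\mathcal N=\|z\|_1^2+(d-1)\|z\|_2^2 .
\]
Equation (\ref{eq:region}) and the Cauchy--Schwarz inequality imply
\[
\sqrt{\mathcal N}=\sum_kz_k\sqrt{g_k}
\le\|z\|_1\sqrt{\nu_0}+\|z\|_2\,\sigma(\nu)\le\sqrt{\mathcal N}.
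\]
Equality in the last step forces
\begin{equation}
\nu=\big(\|z\|_1^2,\|z\|_2^2,\dots,\|z\|_2^2\big)/\mathcal N ,
\end{equation}
and the state (\ref{eq:Wasym}) with this $\nu$ and $b=z/\|z\|_2$ attains the
fidelities. The resource $\lambda$ thus suffices exactly when this vector
majorizes it. For example, the asymmetric qubit clones of Ref.~\cite{Murao2}
have fidelities $(1+p^2)/\mathcal N$ and $(1+q^2)/\mathcal N$, where $p+q=1$
and $\mathcal N=1+p^2+q^2$. A least entangled channel for them is
$(\ket{000}+p\ket{110}+q\ket{101})/\sqrt{\mathcal N}$, which carries less than
one e-bit unless $pq=0$.

\section{Telecloning from several qubits with limited entanglement}
\label{sec:qubits}

We now take $d=2$ and arbitrary $N\le M$. The port is a spin $N/2$. Up to a
rotation of the port, the mean fidelity is an affine function of its exchange
correlation with the total spin of the clones. Let $\ket{N;n}$ be the
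symmetric state of $N$ qubits with $n$ ones, and consider the channels
\begin{equation}
\ket{\xi_\nu}=\sum_{n=0}^N\sqrt{\nu_n}\,\ket{N;n}_P\ket{M;n}_C .
\label{eq:ladder}
\end{equation}
Define the convex function
\begin{equation}
L(\nu)=\sum_{p=1}^Np\Big(\sqrt{(N+1-p)\,\nu_{p-1}}-\sqrt{(M+1-p)\,\nu_p}\Big)^2,
\end{equation}
and let $L_+(\nu)$ be the same sum with each difference replaced by its
positive part. Our third result is the following.

\emph{The largest mean fidelity of a $\lambda$-protocol for $N\to M$
telecloning of qubits is}
\begin{equation}
f=\frac{MN+M+N-\min_{\nu\succ\lambda}L(\nu)}{M(N+2)},
\label{eq:qubitopt}
\end{equation}
\emph{where $\nu$ runs over decreasing probability vectors with $N+1$ entries.
The protocol of section \ref{sec:scheme} gives every receiver this fidelity
when it is run with the channel (\ref{eq:ladder}) for a minimizing $\nu$.}

We first evaluate these channels. The range of $B$ has the orthonormal basis
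\[
\frac{\sqrt{N+1-p}\,\ket0\ket{N;p-1}+\sqrt p\,\ket1\ket{N;p}}{\sqrt{N+1}},
\qquad p=1,\dots,N .
\]
The operator $K$ maps the $p$th vector into the plane spanned by
$\ket0\ket{M;p-1}$ and $\ket1\ket{M;p}$. In this plane $1-A$ projects onto
$(\sqrt p\,\ket0\ket{M;p-1}-\sqrt{M+1-p}\,\ket1\ket{M;p})/\sqrt{M+1}$. Summing
the squared overlaps gives $(M+1)(N+1)\Delta(K)=L(\nu)$. By
Eq.~(\ref{eq:deficit}), the value (\ref{eq:qubitopt}) is attained.

The difficulty is to exclude all other Schmidt bases. In the appendix we prove
that \emph{every} state (\ref{eq:channel}) with $d=2$ satisfies
\begin{equation}
(M+1)(N+1)\,\Delta(K)\ge L_+\big(\nu(\xi)\big).
\label{eq:spin}
\end{equation}
The function $L_+$ is convex, because
$(\sqrt x-\sqrt y)_+^2=\sup_{t\ge1}[(1-1/t)x-(t-1)y]$. By
Eqs.~(\ref{eq:ensemble}) and (\ref{eq:deficit}), every $\lambda$-protocol
therefore obeys
\[
M(N+2)(f^*-f)\ge L_+(\nu),\qquad \nu=\sum_xp_x\nu(\xi_x)\succ\lambda .
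\]

It remains to find a decreasing $\nu'\succ\nu$ with $L(\nu')\le L_+(\nu)$. We
use block averaging, as in Ref.~\cite{Adesso}, with the weights $\lambda^*_n$
of section \ref{sec:optimal}. They satisfy
$(N+1-p)\lambda^*_{p-1}=(M+1-p)\lambda^*_p$. In terms of
$r_n=\nu_n/\lambda_n^*$ we thus have
\[
L_+(\nu)=\sum_{p=1}^Np(N+1-p)\lambda^*_{p-1}
\big(\sqrt{r_{p-1}}-\sqrt{r_p}\big)_+^2 .
\]
The $r_n$ are the slopes of the polygon with vertices
$(\sum_{n<l}\lambda_n^*,\sum_{n<l}\nu_n)$, $l=0,\dots,N+1$. Let $r_n'$ be the
slopes of its least concave majorant, and put $\nu_n'=\lambda_n^*r_n'$. Then
$\nu'$ is a decreasing probability vector, $\nu'\succ\nu$, and
$L(\nu')=L_+(\nu')$. Wherever $r'_{p-1}>r'_p$, the majorant touches the
polygon, so that $r_{p-1}\ge r'_{p-1}>r'_p\ge r_p$. Hence
$L_+(\nu')\le L_+(\nu)$ term by term. This proves Eq.~(\ref{eq:qubitopt}).

As an example, let the resource be a maximally entangled pair of $r$-level
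particles with $r\le N+1$. Then $\nu\succ\lambda$ says only that $\nu$ has at
most $r$ nonzero entries. Since $L$ is a quadratic form in the $\sqrt{\nu_n}$,
the optimum is $f=f^*-\epsilon_r/[M(N+2)]$, where $\epsilon_r$ is the lowest
eigenvalue of the symmetric tridiagonal matrix
\[
T_{nn}=(n+1)(N-n)+n(M+1-n),\qquad T_{n,n+1}=-(n+1)\sqrt{(N-n)(M-n)},
\]
with indices $0,\dots,r-1$. No ordering condition is needed here, since any
nonnegative unit vector with $r$ entries defines an allowed channel
(\ref{eq:ladder}). For $r=1$ we recover the estimation fidelity $(N+1)/(N+2)$
\cite{Massar}. With a single e-bit we find
\begin{equation}
f=f^*-\frac{3N+M-2-\sqrt{(N+M-2)^2+4NM}}{2M(N+2)} .
\end{equation}
For instance, one e-bit delivers two copies of a qubit to two receivers with
optimal fidelity $(5+\sqrt5)/8$.

\section{Summary}
\label{sec:summary}

We have found the least entanglement between a sender and her receivers that
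allows optimal $N\to M$ telecloning of $d$-level particles. It is attained by
the ancilla-free state (\ref{eq:xistar}), falls off as $N(d-1)(\log_2M)/M$,
and cannot be reduced by joint operations of the receivers or by two-way
communication. For an arbitrary pure resource, Eq.~(\ref{eq:region}) gives all
achievable fidelities of asymmetric $1\to M$ telecloning, and
Eq.~(\ref{eq:qubitopt}) gives the optimal fidelity of $N\to M$ telecloning of
qubits. In each case one measurement followed by single-particle rotations is
as good as any LOCC protocol.

We have not minimized the classical communication or the entanglement among
the receivers. For $N\ge2$, the asymmetric problem remains open, as does the
trade-off below the optimal fidelity when $d\ge3$.

\appendix
\section{Derivation of the spin inequality}

We prove Eq.~(\ref{eq:spin}). We first reduce $\Delta$ to a sum over pairs of
Schmidt levels. We then divide each term among the cuts that separate its two
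levels, and finally bound the total for each cut.

\subsection{Reduction to pairs of levels}

Take a singular value decomposition $K=\sum_{n=0}^Nc_n\ket{e_n}\bra{h_n}$,
where $c_n=\sqrt{\nu_n(\xi)}$ is decreasing. Put
\[
W=\sum_n\ket{e_n}\bra{h_n},\qquad \Pi_n=1_O\otimes\ket{h_n}\bra{h_n},\qquad
\Lambda=\sum_nc_n\Pi_n,\qquad A'=W^\dagger AW .
\]
Then $\Delta=\tr[\Lambda(1-A')\Lambda B]$, where $0\le A'\le1$ and $B$ is a
projector of rank $N$. By Eq.~(\ref{eq:ptrace}), $\tr A'\Pi_n=M/(M+1)$ and
$\tr B\Pi_n=N/(N+1)$.

Choose an orthonormal basis $\ket{\beta_1},\dots,\ket{\beta_N}$ of the range
of $B$ that diagonalizes $B\Lambda A'\Lambda B$, with eigenvalues $\tau_i^2$,
$\tau_i\ge0$. Let $\ket{\alpha_i}=A'\Lambda\ket{\beta_i}/\tau_i$ if
$\tau_i>0$, and $\ket{\alpha_i}=0$ otherwise. The vectors
$A'^{1/2}\Lambda\ket{\beta_i}/\tau_i$ with $\tau_i>0$ are orthonormal. Hence
\[
\sum_i\ket{\alpha_i}\bra{\alpha_i}\le A',\qquad \|\alpha_i\|\le1,\qquad
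\tau_i=\bra{\alpha_i}\Lambda\ket{\beta_i}.
\]
The weights $\alpha_{in}=\|\Pi_n\alpha_i\|^2$ and
$\beta_{in}=\|\Pi_n\beta_i\|^2$ therefore satisfy
\begin{equation}
\sum_{i=1}^N\alpha_{in}\le\frac{M}{M+1},\qquad
\sum_{i=1}^N\beta_{in}=\frac{N}{N+1}\qquad(0\le n\le N).
\label{eq:columns}
\end{equation}
We add a level $N+1$ with $c_{N+1}=0$, $\beta_{i,N+1}=0$ and
$\alpha_{i,N+1}=1-\|\alpha_i\|^2$, so that
$\sum_n\alpha_{in}=\sum_n\beta_{in}=1$ for every $i$. Since
$\tau_i\le\sum_nc_n\sqrt{\alpha_{in}\beta_{in}}$, Lagrange's identity gives
\begin{equation}
\Delta=\sum_i\Big(\sum_nc_n^2\beta_{in}-\tau_i^2\Big)
\ge\sum_i\sum_{n<m}
\Big(c_n\sqrt{\beta_{in}\alpha_{im}}-c_m\sqrt{\beta_{im}\alpha_{in}}\Big)^2 .
\label{eq:pairs}
\end{equation}

\subsection{Division among the cuts}

For $p=1,\dots,N$ define
\[
t_p=\sqrt{\frac{M+1-p}{N+1-p}}\ge1,\qquad \delta_p=(c_{p-1}-t_pc_p)_+,\qquad
X_p=c_{p-1}\delta_p,\qquad Y_p=\frac{c_p\delta_p}{t_p},
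\]
and put $\delta_{N+1}=X_{N+1}=Y_{N+1}=0$. Note that $X_p\ge Y_p\ge0$. We claim
that for $n<m$ and all $a,b\ge0$,
\begin{equation}
(c_nb-c_ma)^2\ge\sum_{p=n+1}^m\ell_p,\qquad \ell_p=X_pb^2-Y_pa^2 .
\label{eq:scalar}
\end{equation}
For a constant ratio $t_p$, an inequality of this form appears in
Ref.~\cite{Adesso}. The following proof allows $t_p$ to vary.

If $\delta_p=0$ then $\ell_p=0$. If $\delta_p>0$ then
\begin{equation}
\ell_p=c_{p-1}^2b^2+c_p^2a^2-c_{p-1}c_p\big(t_pb^2+a^2/t_p\big)
\le(c_{p-1}b-c_pa)^2 .
\label{eq:ell}
\end{equation}
If in addition $c_{p-1}b\le c_pa$, then
$c_{p-1}b^2\le c_p^2a^2/c_{p-1}\le c_pa^2/t_p$, and so $\ell_p\le0$. In all
cases, therefore, $\ell_p\le(c_{p-1}b-c_pa)_+^2$.

Suppose first that $a\ge b$. The number $(c_{p-1}b-c_pa)_+$ is the length of
the possibly empty interval $[c_pa,c_{p-1}b]$. For $n<p\le m$ these intervals
have disjoint interiors and lie inside $[c_ma,c_nb]$. The sum of their squared
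lengths is thus at most $(c_nb-c_ma)^2$, as claimed.

Suppose now that $a<b$. Then $t_pb^2+a^2/t_p\ge a^2+b^2$, and the equality in
Eq.~(\ref{eq:ell}) gives
\[
\ell_p\le(c_{p-1}-c_p)(c_{p-1}b^2-c_pa^2)\le(c_{p-1}-c_p)(c_nb^2-c_ma^2).
\]
This also holds when $\delta_p=0$, because the middle expression is
nonnegative. Summing over $p$, we obtain
\[
\sum_{p=n+1}^m\ell_p\le(c_n-c_m)(c_nb^2-c_ma^2)
=(c_nb-c_ma)^2-c_nc_m(a-b)^2 .
\]
This completes the proof of Eq.~(\ref{eq:scalar}).

We insert Eq.~(\ref{eq:scalar}) into Eq.~(\ref{eq:pairs}), with
$b^2=\beta_{in}\alpha_{im}$ and $a^2=\beta_{im}\alpha_{in}$, and collect the
terms with the same $p$. The result is
\begin{equation}
\Delta\ge\sum_{p=1}^N\Delta_p,\qquad
\Delta_p=X_p\sum_{i=1}^Nw_i(1-u_i)-Y_p\sum_{i=1}^Nu_i(1-w_i),
\label{eq:cuts}
\end{equation}
where, for the given $p$, the numbers $u_i=\sum_{n<p}\alpha_{in}$ and
$w_i=\sum_{n<p}\beta_{in}$ lie in $[0,1]$.

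\subsection{The bound for one cut}

Fix $p$, and let $x=p/(M+1)$ and $y=p/(N+1)$, so that $0<x\le y<1$. By
Eq.~(\ref{eq:columns}),
\[
\sum_iu_i\le p-x,\qquad \sum_iw_i=p-y .
\]
Order the indices so that $w_1\ge\dots\ge w_N$. Under the constraints on $u$,
the sum $\sum_iu_iw_i$ is largest for $u_1=\dots=u_{p-1}=1$ and $u_p=1-x$.
Hence
\[
\sum_iu_iw_i\le x\sum_{i<p}w_i+(1-x)\sum_{i\le p}w_i\le x(p-1)+(1-x)(p-y).
\]
It follows that $R=\sum_iw_i(1-u_i)$ is at least $x(1-y)$. Moreover,
\[
\sum_iu_i(1-w_i)=R+\sum_iu_i-\sum_iw_i\le R+y-x .
\]
Using $X_p\ge Y_p\ge0$ and $y(1-x)=t_p^2\,x(1-y)$, we find
\begin{align*}
\Delta_p&\ge(X_p-Y_p)R-Y_p(y-x)\\
&\ge X_p\,x(1-y)-Y_p\,y(1-x)\\
&=x(1-y)\,\delta_p\,(c_{p-1}-t_pc_p)\\
&=\frac{p\,\big(\sqrt{N+1-p}\;c_{p-1}-\sqrt{M+1-p}\;c_p\big)_+^2}{(M+1)(N+1)} .
\end{align*}
Summing over $p$ in Eq.~(\ref{eq:cuts}) gives Eq.~(\ref{eq:spin}).

\end{document}
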